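\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{open}{Open Problem}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\ssi}{\subseteq_i}
\newcommand{\mc}{\textsc{Matching Cut}}
\newcommand{\minmc}{\textsc{Minimum Matching Cut}}

\title{Dichotomies for Minimum Matching Cut:\\ Forbidden Paths and Linear Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \minmc{} problem asks for a smallest edge cut of a graph that is also a matching. Lucke, Marchand and Olbrich proved that it is polynomial-time solvable for $P_8$-free graphs and $(P_4+P_6)$-free graphs, and \NP-hard for $3P_3$-free graphs. They left the cases $P_9$ and $P_{10}$ open. We give polynomial-time algorithms for $P_{10}$-free graphs and for $2P_6$-free graphs. This settles the problem on $H$-free graphs for every linear forest~$H$: it is polynomial-time solvable if $H$ is $3P_3$-free and \NP-hard otherwise. We also obtain a dichotomy for the decision problem \mc{} on $2P_t$-free graphs.
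\end{abstract}

\section{Introduction}

Colour the vertices of a connected graph red and blue, using both colours. The edges whose ends have different colours form an \emph{edge cut}. If no two of them share a vertex, they form a \emph{matching cut}. Graphs with such a cut were first studied by Graham~\cite{Gr70}, and Chv\'atal~\cite{Ch84} showed that recognizing them, the \mc{} problem, is \NP-complete.

A graph is \emph{$H$-free} if it has no induced subgraph isomorphic to~$H$. We write $H\ssi H'$ if $H$ is an induced subgraph of $H'$. The path on $t$ vertices is $P_t$, the disjoint union of $G_1$ and $G_2$ is $G_1+G_2$, and $sG$ consists of $s$ disjoint copies of $G$. A \emph{linear forest} is a disjoint union of paths. The \emph{claw} is the star $K_{1,3}$, and $S_{1,1,3}$ is the claw with one edge subdivided twice.

\mc{} is polynomial-time solvable for $P_5$-free graphs~\cite{Fe23}, $P_6$-free graphs~\cite{LPR22} and $P_8$-free graphs~\cite{LMO25}. It is \NP-complete for $P_{14}$-free graphs and $2P_7$-free graphs~\cite{LL23}. The problem has two optimization versions. For \textsc{Maximum Matching Cut}, Lucke, Paulusma and Ries~\cite{LPR24} found the complexity on $H$-free graphs for every~$H$. Its counterpart \minmc{}, which asks for a matching cut with fewest edges, was introduced in~\cite{LLPR24}. Lucke, Marchand and Olbrich~\cite{LMO25} studied it on $H$-free graphs. Their results, with those for \mc{}, give the following.

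\begin{theorem}[\cite{Ch84,FLPR25,LMO25}]\label{t-known}
For a graph $H$, \minmc{} on $H$-free graphs is
\begin{itemize}
\item polynomial-time solvable if $H\ssi sP_2+P_8$, $sP_2+P_4+P_6$ or $sP_2+S_{1,1,3}$ for some $s\geq0$, and
\item \NP-hard if $H$ contains a cycle, an induced $3P_3$ or an induced $K_{1,4}$.
\end{itemize}
\end{theorem}

Small components of $H$ do not affect the complexity.

\begin{theorem}[\cite{LMO25,LPR22}]\label{t-plus}
If \minmc{} is polynomial-time solvable for $H$-free graphs, then it is so for $(H+P_2)$-free graphs. The same holds for \mc{} with $P_3$ in place of $P_2$.
\end{theorem}

\subsection{Our Focus}

As $3P_3\ssi P_{11}$, Theorem~\ref{t-known} leaves two paths undecided, $P_9$ and $P_{10}$. These are singled out as open cases in~\cite{LMO25}. Disconnected cases such as $2P_5$ and $2P_6$ are undecided too. We answer the following question.

\medskip\noindent
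\emph{For which linear forests $H$ can a minimum matching cut of an $H$-free graph be found in polynomial time?}

\subsection{Our Results}

We show that $3P_3$ is the only obstruction. Our main contribution is a pair of algorithms, for $P_{10}$-free graphs and for $2P_6$-free graphs.

They build on the method of~\cite{LPR24} for \textsc{Maximum Matching Cut}. That method colours vertices by branching and propagation until the uncoloured vertices form an independent set. These vertices then compete for their coloured neighbours, and the competition is resolved by a matching algorithm of Plesn\'ik~\cite{Pl99}. In our classes, many uncoloured components of size at least~$2$ may survive the branching. We therefore extend the method in two steps.
\begin{enumerate}
\item We let whole groups of uncoloured components play the role of single vertices. If each group competes for at most two coloured vertices, then the groups can be solved separately and combined by one weighted matching.
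\item We prove that many well-separated components must be attached to the coloured vertices via two stars with adjacent centres. This rigid structure yields the groups.
\end{enumerate}
We obtain the following dichotomies. The first covers all linear forests.

\begin{theorem}\label{t-dicho}
For a claw-free graph $H$, \minmc{} on $H$-free graphs is
\begin{itemize}
\item polynomial-time solvable if $H\ssi sP_2+P_{10}$ or $sP_2+2P_6$ for some $s\geq 0$, and
\item \NP-hard otherwise.
\end{itemize}
In particular, on $P_t$-free graphs it is polynomial-time solvable if $t\leq10$ and \NP-hard if $t\geq 11$.
\end{theorem}

\begin{theorem}\label{t-dicho2}
For $s\geq0$ and $t\geq 1$, \mc{} on $(sP_3+2P_t)$-free graphs is
\begin{itemize}
\item polynomial-time solvable if $t\leq 6$, and
\item \NP-complete if $t\geq 7$.
\end{itemize}
\end{theorem}

Section~\ref{s-general} sets up the approach and Section~\ref{s-structure} proves the structural results. The algorithms are in Section~\ref{s-poly} and the dichotomies in Section~\ref{s-dicho}.

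\section{Preliminaries}

Graphs are finite and simple. For $S\subseteq V(G)$, the set $N(S)$ consists of the vertices outside $S$ with a neighbour in $S$, and $N[S]=N(S)\cup S$. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them. A path \emph{through} $S$ has all its inner vertices in $S$. We identify induced subgraphs with their vertex sets.

An edge with a red end and a blue end is \emph{bichromatic}. A red-blue colouring is \emph{valid} if every vertex lies on at most one bichromatic edge. So matching cuts correspond to valid colourings that use both colours. In a valid colouring, every triangle and every $K_{2,3}$ subgraph is monochromatic.

A minimum matching cut is an inclusion-minimal edge cut, so it is an edge cut of a single block. Conversely, an edge cut of a block is an edge cut of the graph. A bridge is a matching cut of size~$1$. This gives our first observation.

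\begin{observation}\label{o-block}
On a hereditary class, it suffices to solve \minmc{} for $2$-connected graphs.
\end{observation}

The second holds because the underlying graph is $2k$-degenerate. We refer to its use as \emph{thinning}.

\begin{observation}
A digraph with $M$ vertices and maximum out-degree $k$ has an independent set of size at least $M/(2k+1)$.
\end{observation}

\section{The General Approach}\label{s-general}

In Sections~\ref{s-general}--\ref{s-poly}, $G$ is a $2$-connected graph on $n$ vertices that is $P_{10}$-free or $2P_6$-free. So its induced paths have at most $12$ vertices. All constants are absolute.

An \emph{instance} is a triple $(X,Y,Z)$ of disjoint vertex sets such that $G[X]$ and $G[Y]$ are non-empty and connected, and $N(Z)\subseteq X\cup Y$. The vertices of $X$ are red, those of $Y$ are blue, and those of $Z$ are \emph{uncoloured}. A \emph{solution} extends this to a valid colouring of $G[X\cup Y\cup Z]$. Its \emph{value} is the number of bichromatic edges with an end in $Z$. To \emph{solve} an instance is to find a solution of minimum value, or to report that none exists. It suffices to solve $(\{x\},\{y\},V(G)\setminus\{x,y\})$ for every edge~$xy$.

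When we colour a vertex, we move it from $Z$ to $X$ or $Y$ and record the bichromatic edges that this creates. We use the following known propagation rules; see~\cite{LL19,LMO25,LPR24}.
\begin{itemize}
\item[\bf R1.] An uncoloured vertex with two neighbours of one colour gets that colour.
\item[\bf R2.] If a coloured vertex has a neighbour of the other colour, its uncoloured neighbours get its own colour.
\item[\bf R3.] A triangle or $K_{2,3}$ subgraph of $G[X\cup Y\cup Z]$ with a coloured vertex gets the colour of that vertex.
\item[\bf R4.] A component of $G[Z]$ with neighbours of only one colour gets that colour.
\end{itemize}
We discard the instance if a vertex lies on two bichromatic edges, or if a subgraph as in R3 contains both colours. Rules R1--R3 are forced, and R4 only removes bichromatic edges from a solution. All rules keep $G[X]$ and $G[Y]$ connected.

An instance is \emph{reduced} if it is not discarded and no rule changes it. We reduce every instance as soon as it is created. A \emph{cell} is a component of $G[Z]$; it is \emph{large} if it has at least two vertices. A \emph{port} of a set $U\subseteq Z$ is a coloured vertex with a neighbour in $U$. Ports of $Z$ are simply called \emph{ports}. A reduced instance has the following properties.
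\begin{itemize}
\item[(A1)] An uncoloured vertex has at most one neighbour of each colour.
\item[(A2)] A coloured vertex has at most one neighbour of the other colour, and a port has none.
\item[(A3)] No triangle or $K_{2,3}$ subgraph of $G[X\cup Y\cup Z]$ has both a coloured and an uncoloured vertex.
\item[(A4)] Every cell has ports of both colours.
\end{itemize}
We let $G^*$ be the subgraph of $G$ induced by $Z$ and the ports.

\subsection{The Matching Step}

For a set $A$ of cells, let $\partial A$ be the set of ports adjacent both to a cell in $A$ and to a cell outside $A$. Let $I_A$ be the instance obtained by keeping in $Z$ only the cells of $A$. For $J\subseteq\partial A$, let $f_A(J)$ be the minimum value of a solution of $I_A$ in which no vertex of $\partial A\setminus J$ lies on a bichromatic edge. If there is none, put $f_A(J)=|E(G)|+1$. The next lemma extends the final step of the algorithms in~\cite{LPR24}.

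\begin{lemma}\label{l-match}
Suppose the cells of a reduced instance are partitioned into sets $A$ with $|\partial A|\leq2$. Given optimal solutions for all the values $f_A(J)$, we can solve the instance in polynomial time. In particular, we can do so if no cell is large.
\end{lemma}

\begin{proof}
By (A2), solutions of the instances $I_A$ combine into a solution if and only if no port lies on bichromatic edges of two of them. So we must minimize $\sum_A f_A(J_A)$ over pairwise disjoint sets $J_A\subseteq\partial A$. There is no solution if the minimum exceeds $|E(G)|$.

Build a multigraph on the ports and one new vertex $d_A$ for each $A$. For $v\in\partial A$, add an edge $d_Av$ of weight $f_A(\emptyset)-f_A(\{v\})$. If $\partial A=\{v,v'\}$, also add an edge $vv'$ of weight $f_A(\emptyset)-f_A(\{v,v'\})$. The edges added for $A$ pairwise intersect. Hence matchings correspond to choices of disjoint sets $J_A$, and a maximum weight matching~\cite{Ed65} gives an optimal choice.

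If no cell is large, then each cell has exactly two ports, and we let it form a set on its own.
\end{proof}

\subsection{Tails and Links}

Let $U\subseteq Z$ be connected with $|U|\geq2$, and let $v$ be a port of $U$. A \emph{tail} of $v$ in $U$ is an induced path $vuu'$ with $u,u'\in U$. A \emph{long tail} is an induced path $vuu'e$ with $u,u'\in U$, where $e$ is in $U$ or is a port of $U$ whose colour differs from that of $v$.

A \emph{link} is an induced path $q_1\cdots q_k$ in $G[Z]$ with $k\geq2$, such that $q_1$ has a red neighbour, $q_k$ has a blue neighbour, and no inner vertex has a coloured neighbour. A link has at most four ports.

\begin{lemma}\label{l-tail}
For $U$ and $v$ as above, the following hold.
\begin{itemize}
\item[(i)] The port $v$ has a tail in $U$.
\item[(ii)] If some $q\in U\setminus N(v)$ has a neighbour $v'$ of the colour opposite to that of $v$, then $v$ has a long tail in $U$.
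\item[(iii)] If $U$ is a link, then all its red ports or all its blue ports have long tails in $U$.
\item[(iv)] If $U$ has two distinct vertices, one with a red neighbour and the other with a blue neighbour, then $U$ contains a link.
\end{itemize}
\end{lemma}

\begin{proof}
Statement (i) follows from (A3). For (ii), take a shortest path from $v$ to $q$ through $U$. If it has at least four vertices, take the first four. Otherwise append $v'$ and use (A2) and (A3).

For (iii), suppose that a red port $x$ and a blue port $y$ of $q_1\cdots q_k$ have no long tails. By (ii), $x$ is adjacent to $q_k$. Then $y$ is adjacent to $q_1$ and $q_k$, and hence $x$ is adjacent to $q_1$, again by (ii). Now $k\geq4$ by (A3), so $xq_1q_2q_3$ is a long tail, a contradiction.

For (iv), take such a pair at minimum distance in $G[U]$, and a shortest path between them.
\end{proof}

Two links are \emph{remote} if they lie in different cells and have no common port. In a family of pairwise remote links, every vertex of $G$ belongs to $N[U]$ for at most one member $U$.

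\subsection{Rounds}

To \emph{reveal} a set $S$ of ports is to branch so that all uncoloured neighbours of $S$ become coloured. We do this as follows. In an optimal solution, every vertex of $Z$ has a monochromatic path to $X$ or $Y$, as otherwise we could flip its monochromatic component and lower the value. For each $v\in S$ we guess its neighbour of the other colour, if there is one, and a shortest monochromatic path from that neighbour to $X$ or $Y$. We colour these paths. Then we give the remaining uncoloured neighbours of each $v\in S$ the colour of $v$. This creates $n^{O(|S|)}$ instances, one of which retains an optimal solution.

We measure progress with a version of Gy\'arf\'as' path argument~\cite{Gy87}. For a cell $Q$, take a longest induced path of $G-Q$ in which the last vertex, and no other, has a neighbour in $Q$. Its number of vertices is the \emph{depth} of $Q$, and its last vertex is the \emph{key port} of $Q$.

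A \emph{round} on a set $\mathcal Q$ of large cells chooses a maximal family of pairwise remote links in these cells. It then reveals the ports of these links and the key ports of their cells. If the family has bounded size, the round takes polynomial time.

\begin{lemma}\label{l-rounds}
Let $Q_0\supseteq\dots\supseteq Q_t$ be large cells of reduced instances $I_0,\dots,I_t$. Suppose that each $I_{i+1}$ arises from $I_i$ by a round on a set containing $Q_i$, possibly followed by colouring more vertices or deleting cells from $Z$. Then $t$ is bounded by a constant.
\end{lemma}

\begin{proof}
Call step $i$ a \emph{key step} if $Q_i$ contains a chosen link. Let $v$ be the key port of $Q_i$. If $v$ has a neighbour in $Q_{i+1}$, then its path shows that the depth does not decrease. Otherwise, we extend that path by the inner vertices of a shortest path from $v$ through $Q_i$ to $Q_{i+1}$, and the depth increases. The latter happens in every key step, so there are at most $12$ key steps.

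In any other step, every link of $I_i$ in $Q_i$ shares a port with a chosen link, so one of its vertices gets coloured. By Lemma~\ref{l-tail}(iv), step $i$ is therefore a key step whenever the following holds:
\begin{itemize}
\item[$(*)$] $Q_{i+1}$ has two distinct vertices, one with a red neighbour and the other with a blue neighbour in $I_i$.
\end{itemize}

Take an edge from $Q_t$ to a red port of $I_t$, and continue along a shortest red path to the red set of $I_0$. For each $i$, consider the edge on which this path first leaves $Q_i$. Its outer end is red in $I_i$. As $i$ grows, this edge moves monotonically along a path of bounded length. Do the same for blue. If $t$ is large, both edges stay fixed on a long interval of indices. Let $a$ and $b$ be their inner ends. If $a\neq b$, then $(*)$ holds for all steps within this interval, a contradiction.

Suppose $a=b$, and let $j$ be the last index of the interval. As $G$ is $2$-connected, $G-a$ has a path from $Q_j\setminus\{a\}$ to a coloured vertex of $I_0$. Take a shortest one. The edge on which it first leaves $Q_i$ stays fixed on a long subinterval. Its inner end differs from $a$ and has a coloured neighbour, while $a$ has neighbours of both colours. So $(*)$ holds for all steps within the subinterval, again a contradiction.
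\end{proof}

\section{Instances with Many Remote Links}\label{s-structure}

Fix a reduced instance. A \emph{spider} for pairwise remote links $U_1,\dots,U_m$ is an induced subgraph of $G$ that consists of disjoint induced paths $L_1,\dots,L_m$ of equal length, its \emph{legs}, and possibly one more vertex, its \emph{centre}. We require the following.
\begin{itemize}
\item If there is a centre, it is adjacent to exactly the first vertices of the legs, and the legs are pairwise anticomplete.
\item If there is no centre, the first vertices form a clique, and there are no other edges between legs.
\item The last vertex of $L_i$ is in $N(U_i)$, and no other vertex of the spider is in $N[U_i]$.
\end{itemize}
A leg may be a single vertex. A spider is \emph{red} if it lies in $X$ and \emph{blue} if it lies in $Y$. Deleting legs gives a spider for the remaining links.

The next lemma is a standard Ramsey-type statement; compare the connectifiers of~\cite{AACHS24}. We prove the form that we need.

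\begin{lemma}\label{l-spider}
For every $m$ there is an $M$ such that the following holds. If a connected induced subgraph $F$ of $G$ meets $N(U)$ for $M$ pairwise remote links $U$, then $F$ contains a spider for $m$ of them.
\end{lemma}

\begin{proof}
Split $F$ into at most $12$ layers by distance from a vertex $r$. Discard the link $U$ with $r\in N[U]$, if there is one. For every other link $U$, choose as its \emph{terminal} a vertex of $N(U)$ in the earliest possible layer. No earlier layer meets $N[U]$. Many terminals lie in the same layer.

Suppose we have many disjoint paths from layer $j$ to terminals, each with one vertex per layer, and with no edges between them except inside layer $j$. Initially these are the terminals themselves. By Ramsey's theorem, their first vertices contain a large clique or a large independent set $K$. In the first case we stop. In the second case, take a minimal subset $D$ of layer $j-1$ that dominates $K$. If a vertex of $D$ has many neighbours in $K$, we make it the centre and stop. Otherwise $D$ is large, and each of its vertices has a private neighbour in $K$. We extend the paths of these private neighbours to layer $j-1$ and repeat. The process stops at $j=1$ at the latest.

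Each leg meets $N[U]$ for at most $12$ links $U$, and the centre does so for at most one. Thinning gives the third condition.
\end{proof}

As $G[X]$ and $G[Y]$ are connected, we can apply Lemma~\ref{l-spider} twice to obtain a red and a blue spider for the same links. The following lemma is the basis of both algorithms.

\begin{lemma}\label{l-hub}
If there are a red and a blue spider for the same sufficiently large family of pairwise remote links, then both have centres and these centres are adjacent. In particular, the centres are not ports.
\end{lemma}

\begin{proof}
Suppose not. Let $R_i$ and $B_i$ be the red and blue legs for $U_i$, with last vertices $x_i$ and $y_i$. By (A2) and thinning, we may assume that every edge between the spiders joins $R_i$ to $B_i$ for some $i$. Let $R_{ij}$ be the induced path from $x_i$ to $x_j$ in the red spider, and define $B_{ij}$ likewise.

Extend $R_{12}$ and $B_{34}$ at both ends by tails in the corresponding links. We obtain two anticomplete induced paths with at least six vertices each. So $G$ is not $2P_6$-free. It remains to find an induced $P_{10}$.

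First suppose that some edge joins two legs with the same index, say $R_2$ and $B_2$. By (A2), its ends are not ports, so all legs have at least two vertices. A shortest path from $x_1$ to $y_3$ in $G[R_{12}\cup B_{23}]$ contains $R_1$, $B_3$, a vertex of $R_2$ and a vertex of $B_2$. With tails of $x_1$ and $y_3$, it has at least ten vertices.

So the spiders are anticomplete. By Lemma~\ref{l-tail}(iii) and symmetry, we may assume that $x_1$ has a long tail $x_1uu'e$ in $U_1$. Start with $e,u',u$ and follow $R_{12}$. Then take a shortest path through $U_2$ to $y_2$, follow $B_{23}$, and finish with a tail of $y_3$. This path has at least $3+2+1+2+2=10$ vertices. It is induced unless $e$ is a blue port with a neighbour in $B_{23}$.

In that case, start with a reversed tail of $x_4$ and follow $R_{41}$ and then $u,u',e$. Continue with a shortest path from $e$ to $y_3$ in $G[B_{23}\cup\{e\}]$, and finish with a tail of $y_3$. This path is induced and has at least $2+2+2+2+2=10$ vertices.
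\end{proof}

\begin{lemma}\label{l-ports}
A connected set of ports contains ports of only a bounded number of pairwise remote links.
\end{lemma}

\begin{proof}
By (A2), the set has only one colour, say red. If the statement fails, Lemma~\ref{l-spider} gives a red spider that consists of ports, and a blue spider for the same large family. This contradicts Lemma~\ref{l-hub}.
\end{proof}

\section{Polynomial-Time Results}\label{s-poly}

\subsection{$P_{10}$-Free Graphs}

\begin{lemma}\label{l-p10}
If $G$ is $P_{10}$-free, then in a reduced instance every component of $G^*$ contains only a bounded number of pairwise remote links.
\end{lemma}

\begin{proof}
Suppose a component of $G^*$ contains a very large family of pairwise remote links $U_i$. Let $U_i^+$ consist of $U_i$ and its ports. We pass to a subfamily in several steps.

By Lemma~\ref{l-tail}(iii) and symmetry, we may assume that all red ports of all $U_i$ have long tails. By Lemma~\ref{l-ports} and thinning, no connected set of ports contains ports of two of the links. So the sets $U_i^+$ are pairwise anticomplete, and by (A1) each vertex of $G^*$ lies in $N[U_i^+]$ for at most three indices $i$.

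By Lemmas~\ref{l-spider} and~\ref{l-hub}, there is a red spider with centre $p$ and legs $R_i$ ending in $x_i$, and a blue spider with centre $p'$ and legs $B_i$ ending in $y_i$. Neither $p$ nor $p'$ has an uncoloured neighbour. There is also a spider $\Sigma$ in $G^*$, with legs $L_i$ on $\ell$ vertices ending in $c_i$, and possibly a centre $h$. We may assume that all $L_i$ have the same sequence of red, blue and uncoloured vertices. By thinning, we may also assume the following for all $i\neq j$:
\begin{itemize}
\item $L_i$ and $h$ are anticomplete to $U_j^+$;
\item no uncoloured vertex of $L_i\cup\{h\}$ has a neighbour in $R_j\cup B_j$.
\end{itemize}
These properties and (A2) rule out all chords in the paths below, except those that we discuss.

We can \emph{extend} $L_i$ into its link. If $c_i$ is a port, we append the two further vertices of a tail. If $c_i$ is uncoloured, we can append one vertex of $U_i$. We can also append two vertices $u,e$, where $u\in U_i$, the vertex $e$ is not adjacent to $c_i$, and $e$ is in $U_i$ or is a port of $U_i$ with a colour of our choice. Indeed, if $c_i$ has a non-neighbour in $U_i$, we take $u,e\in U_i$. Otherwise we take an end of $U_i$ and its port, and use (A3). The longer extension is induced if $e$ has no neighbour in $L_i-c_i$, for example if $\ell=1$.

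Let $W$ be the path that starts at the first vertex $w$ of $L_2$, passes $h$ if it exists, follows $L_1$, and ends with an extension. The extension has two vertices if $\ell=1$ or $c_1$ is a port, and one vertex otherwise. So $W$ has at least four vertices, and at least five if $h$ exists.

\medskip\noindent
{\bf Case 1.} $\Sigma$ has no red port.\\
Choose $W$ without red vertices. Continue from $w$ along a shortest path to $p$ in $G[L_2\cup U_2\cup R_2\cup\{p\}]$. This path contains a vertex of $R_2$. Then follow $R_3$ and a long tail of $x_3$. We obtain an induced path with at least $4+2+1+3=10$ vertices.

\medskip\noindent
{\bf Case 2.} $\Sigma$ has a red port but no blue port.\\
Choose $W$ without blue vertices. Proceed as in Case~1 with the blue spider, but finish with an ordinary tail of $y_3$. This adds at least five vertices to $W$, so we are done if $h$ exists. Suppose it does not. If $w$ is red, then it has no blue neighbour, and the path to $p'$ contains a further vertex of $L_2\cup U_2$. If $w$ is uncoloured, then $L_1$ has a red port after its first vertex. So $\ell\geq3$, or $\ell=2$ and $c_1$ is a port, and $W$ has at least five vertices. In each case we obtain an induced $P_{10}$.

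\medskip\noindent
{\bf Case 3.} $\Sigma$ has ports of both colours.\\
Let $C$ be the induced path from $c_1$ to $c_2$ in $\Sigma$, extended at both ends. If $\ell\geq4$, then $C$ has at least ten vertices. The same holds if $\ell=3$ and $c_1$ is a port. So assume that neither applies. Ports of different colours are non-adjacent. Hence no leg has ports of both colours, $h$ is a port, and one of the following occurs.

First, $L_i=w_iv_ic_i$, where $w_i$ and $c_i$ are uncoloured and $v_i$ is a port of the colour opposite to that of $h$. Extend $L_1$ by two vertices $u,e$, where $e$ is uncoloured or has the colour of $h$. If $e$ is coloured, it is adjacent neither to $v_1$, by (A2), nor to $w_1$, by (A1). So $C$ is an induced path with at least $7+2+1=10$ vertices.

Second, $L_i=w_ic_i$, where $w_i$ is uncoloured and $c_i$ is a port of the colour opposite to that of $h$. If $c_i$ is red, we use a long tail of $c_1$. Its last vertex is not adjacent to $w_1$, whose only blue neighbour is $h$. So $C$ has $5+3+2=10$ vertices.

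Finally, suppose $c_i$ is blue and $h$ is red. Let $P$ be a shortest path from $h$ to $p$ in $G[X]$. After renumbering, $P$ contains no port of $U_1$ or $U_3$. A shortest path from $h$ to $x_3$ in $G[P\cup R_3]$ has at least three vertices, as $h$ is anticomplete to $U_3^+$. At $h$ append $w_1$ and a tail of $c_1$, and at $x_3$ append a long tail. The only red neighbour of $w_1$ is $h$. So we obtain an induced path with at least $4+3+3=10$ vertices.
\end{proof}

\begin{theorem}\label{t-p10}
\minmc{} is polynomial-time solvable for $P_{10}$-free graphs.
\end{theorem}

\begin{proof}
By Observation~\ref{o-block}, it suffices to solve a reduced instance. If no cell is large, we use Lemma~\ref{l-match}. Otherwise we partition the cells according to the components of $G^*$. Each resulting set $A$ has $\partial A=\emptyset$, so the instances $I_A$ can be solved independently. In each $I_A$ we perform a round on all large cells, solve the resulting instances recursively, and keep the best solution.

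By Lemma~\ref{l-p10}, each call makes polynomially many recursive calls. By Lemma~\ref{l-rounds}, the recursion has bounded depth.
\end{proof}

\subsection{$2P_6$-Free Graphs}

For these graphs we use the full strength of Lemma~\ref{l-match}. We first show that $P_6$-free subgraphs admit cheap rounds.

\begin{lemma}\label{l-thin}
Let $D$ be a connected $P_6$-free induced subgraph of $G$. In a reduced instance, $D$ does not contain two remote links together with a port of each.
\end{lemma}

\begin{proof}
Otherwise $D$ contains tails $T_1=v_1u_1u_1'$ and $T_2=v_2u_2u_2'$ in remote links. The only possible edge between them is $v_1v_2$, which would give an induced $P_6$. So they are anticomplete. By (A3), no vertex is adjacent to all of $T_i$. Hence every vertex of $N(T_i)$ starts an induced $P_3$ whose other two vertices are in $T_i$.

Take a shortest path from $T_1$ to $T_2$ in $D$. If it has at least two inner vertices, we add two vertices at each end of its interior and obtain an induced $P_6$. Suppose it has one inner vertex $z$. Then $z$ has neighbours in at most one of the links, so we may assume that $v_2$ is its only neighbour in $T_2$. Now $z$, $T_2$ and two vertices of $T_1$ induce a $P_6$.
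\end{proof}

Let $G^r$ be the subgraph of $G$ induced by $Z$ and the red ports. Define $G^b$ in the same way with the blue ports.

\begin{lemma}\label{l-wide}
Let $G$ be $2P_6$-free. If a reduced instance has sufficiently many pairwise remote links, then $G^r$ and $G^b$ are $P_6$-free.
\end{lemma}

\begin{proof}
Suppose $P$ is an induced $P_6$ in $G^r$. Lemmas~\ref{l-spider} and~\ref{l-hub} give a blue spider with $14$ legs whose centre is not a port. By (A2), this centre has no neighbour on $P$. Each vertex of $P$ lies in $N[U]$ for at most one link $U$ and has a neighbour in at most one leg. So two links and their legs are anticomplete to $P$. These legs, the centre and two tails contain an induced $P_6$, a contradiction. The proof for $G^b$ is symmetric.
\end{proof}

\begin{lemma}\label{l-territory}
Let $G$ be $2P_6$-free, and suppose that $G^r$ and $G^b$ are $P_6$-free. In polynomial time we can mark a bounded number of components of $G^r$ and $G^b$ such that $G^*-T$ is $P_6$-free, where $T$ is the set of ports in the marked components.
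\end{lemma}

\begin{proof}
While $G^*-T$ has an induced $P_6$, mark all components of $G^r$ and $G^b$ that meet it, and update $T$. Suppose this finds twelve paths. Each contains a port, as $G[Z]$ is $P_6$-free, and no two share a port.

Let $P$ be the last path and $P'$ an earlier one. The ports on $P$ are not in the components marked for $P'$, so they are anticomplete to $P'$. Every cell that meets $P$ has a port on $P$, so it does not meet $P'$. Hence $P$ and $P'$ are disjoint, and any edge between them joins an uncoloured vertex of $P$ to a port on $P'$. By (A1), the uncoloured vertices of $P$ have at most ten coloured neighbours. So $P$ is anticomplete to one of the eleven earlier paths, a contradiction.
\end{proof}

The next lemma provides the groups for the matching step.

\begin{lemma}\label{l-groups}
Consider a reduced instance and a set $T$ of coloured vertices such that $G^*-T$ is $P_6$-free and no large cell has a port in $T$. In polynomial time we can find disjoint sets $A$ of cells that cover all large cells, such that $|\partial A|\leq2$ and the cells of each $A$, with their ports, lie in one component of $G^*-T$.
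\end{lemma}

\begin{proof}
Call a cell with a port in $T$ an \emph{anchor}. Each anchor is a single vertex. Consider the bipartite incidence graph of cells and ports, and let $Q$ be a large cell. We claim that at most two ports separate $Q$ from all anchors in this graph.

Suppose not. By Menger's theorem, there are three paths from $Q$ to anchors, no two of which share a port. We may assume that each has the form
\[
Q=Q_0,\ v_0,\ Q_1,\ \dots,\ v_{s-1},\ Q_s,
\]
is chordless in the incidence graph, and has $Q_s$ as its only anchor. Then no $v_j$ is in $T$. All induced paths of $G$ constructed below lie in $G^*-T$.

\medskip\noindent
{\bf Claim 1.} \emph{All ports on such a path have the same colour.}

\smallskip\noindent
Suppose $Q_j$ is large, as it is for $j=0$, and $j+2\leq s$. If $v_j$ and $v_{j+1}$ are non-adjacent, take a shortest path between them through $Q_{j+1}$. Add a tail of $v_j$ in $Q_j$ and a neighbour of $v_{j+1}$ in $Q_{j+2}$. This is an induced path with at least six vertices. So $v_j$ and $v_{j+1}$ are adjacent, and they have the same colour by (A2). Then $Q_{j+1}$ is large by (A1), and the claim follows by induction.

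\medskip\noindent
{\bf Claim 2.} \emph{No port $y$ of $Q$ of the other colour is a port of any of $Q_1,\dots,Q_s$.}

\smallskip\noindent
Otherwise, let $j$ be the largest index such that $y$ is a port of $Q_j$. If $j=s$, then the two ports of the anchor $Q_s$ are $v_{s-1}$ and $y$. Neither is in $T$, a contradiction. If $j<s$, take a shortest path from $y$ to $v_j$ through $Q_j$. Add a tail of $y$ in $Q$ and a neighbour of $v_j$ in $Q_{j+1}$. This is an induced path with at least six vertices, which proves the claim.

\medskip
For each of the three paths, with first port $v$, let $r_v$ be a neighbour of $v$ in the next cell. By (A1) and Claim~2, $v$ is the only port of $Q$ adjacent to $r_v$.

Suppose $r_v$ and $r_{v'}$ are adjacent. Then they lie in one large cell $Q'$, and $v$ and $v'$ have the same colour by Claim~2. By (A1), (A4) and Lemma~\ref{l-tail}(ii), one of $v,v'$ has a long tail in $Q$. Together with its tail in $Q'$, this gives a $P_6$, which is induced by Claim~2. So the three vertices $r_v$ are pairwise non-adjacent.

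Any two first ports $x,x'$ of the same colour are adjacent. Otherwise a shortest path between them through $Q$ has at least two inner vertices by (A1), and adding $r_x$ and $r_{x'}$ gives an induced $P_6$. By symmetry, two cases remain.

Suppose the first ports are red $x,x'$ and blue $y$. Take a shortest path from $y$ through $Q$ to $\{x,x'\}$, ending in $x$, say. Adding $r_y$ at one end and $x',r_{x'}$ at the other gives an induced path with at least six vertices.

Suppose all three first ports are red. Let $q\in Q$ have a blue neighbour $y$. By (A1), two first ports $x,x'$ are not adjacent to $q$. Take a shortest path from $\{x,x'\}$ through $Q$ to $q$, starting in $x$, say. It has at least three vertices. If it has exactly three, append $y$. Putting $r_{x'},x'$ in front gives an induced path with at least six vertices, by (A1)--(A3).

Hence at most two ports separate $Q$ from the anchors. Let $A(Q)$ be the set of cells reachable from $Q$ without passing these ports. The sets $A(Q)$ have all the required properties except disjointness. As $|\partial A|$ is the cut function of a hypergraph, we have
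\[
|\partial(A\setminus B)|+|\partial(B\setminus A)|\leq|\partial A|+|\partial B|.
\]
So if two of our sets $A$ and $B$ intersect, we can replace $A$ by $A\setminus B$, or $B$ by $B\setminus A$, and keep the bound~$2$. This preserves the union of the sets and decreases their total size. We repeat it until the sets are disjoint.
\end{proof}

\begin{theorem}\label{t-2p6}
\minmc{} is polynomial-time solvable for $2P_6$-free graphs.
\end{theorem}

\begin{proof}
By Observation~\ref{o-block}, it suffices to solve a reduced instance. Whenever no cell is large, we finish with Lemma~\ref{l-match}. Otherwise we proceed in three phases, and we keep the best solution over all branches.

\emph{Phase 1.} While $G^r$ or $G^b$ contains an induced $P_6$, perform a round on all large cells. Each round takes polynomial time by Lemma~\ref{l-wide}, and the number of successive rounds is bounded by Lemma~\ref{l-rounds}.

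\emph{Phase 2.} Apply Lemma~\ref{l-territory}, and keep the marked vertex sets and $T$ fixed from now on. While some large cell lies in a marked set, perform a round on all such cells. A link in a marked component of $G^r$ has its red ports in that component, even if they were coloured during this phase. The same holds for $G^b$ and blue ports. So by Lemma~\ref{l-thin}, each round chooses at most one link per marked set and takes polynomial time. Every cell at the start of this phase is contained in or disjoint from each marked set. Hence Lemma~\ref{l-rounds} again bounds the number of successive rounds.

\emph{Phase 3.} A cell with a port in $T$ lies in a marked set, so it is no longer large. The current graph $G^*$ is an induced subgraph of the one at the start of Phase~2, so $G^*-T$ is still $P_6$-free. Apply Lemma~\ref{l-groups}. Let each remaining cell, which is a single vertex, form a set on its own.

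To compute $f_A(J)$ for a set $A$ given by Lemma~\ref{l-groups}, take $I_A$ and give the uncoloured neighbours of each $v\in\partial A\setminus J$ the colour of $v$. Then perform rounds on all large cells until none is left, and apply Lemma~\ref{l-match}. All links that arise, and their ports, lie in one connected $P_6$-free graph. So this takes polynomial time by Lemmas~\ref{l-rounds} and~\ref{l-thin}. Finally, we combine the values $f_A(J)$ by Lemma~\ref{l-match}.
\end{proof}

\section{The Dichotomies}\label{s-dicho}

\noindent{\bf Theorem~\ref{t-dicho} (restated).}
\emph{For a claw-free graph $H$, \minmc{} on $H$-free graphs is polynomial-time solvable if $H\ssi sP_2+P_{10}$ or $sP_2+2P_6$ for some $s\geq0$, and \NP-hard otherwise.}

\begin{proof}
The algorithms follow from Theorems~\ref{t-p10}, \ref{t-2p6} and~\ref{t-plus}. If $H$ contains a cycle or an induced $3P_3$, we apply Theorem~\ref{t-known}. Otherwise $H$ is a $3P_3$-free linear forest. The path $P_k$ contains $\lfloor(k+1)/4\rfloor$ pairwise anticomplete copies of $P_3$. So, apart from components with at most two vertices, $H$ has at most one component with at most ten vertices, or two components with at most six vertices each. Hence $H\ssi sP_2+P_{10}$ or $H\ssi sP_2+2P_6$ for some~$s$.
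\end{proof}

\noindent{\bf Theorem~\ref{t-dicho2} (restated).}
\emph{For $s\geq0$ and $t\geq 1$, \mc{} on $(sP_3+2P_t)$-free graphs is polynomial-time solvable if $t\leq6$ and \NP-complete if $t\geq7$.}

\begin{proof}
The first statement follows from Theorems~\ref{t-2p6} and~\ref{t-plus}. The second holds because \mc{} is \NP-complete for $2P_7$-free graphs~\cite{LL23}.
\end{proof}

\section{Conclusions}

We determined the complexity of \minmc{} on $H$-free graphs for every claw-free graph $H$, and thereby closed the gap for $P_t$-free graphs left in~\cite{LMO25}. For linear forests, the two optimization versions now have parallel descriptions. \textsc{Maximum Matching Cut} becomes hard exactly when $H$ contains an induced $2P_3$~\cite{LPR24}, and \minmc{} exactly when $H$ contains an induced $3P_3$.

We do not settle the cases where $H$ contains a claw. There the input may have arbitrarily long induced paths, and Lemma~\ref{l-rounds} no longer applies.

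\begin{open}
Complete the classification of \minmc{} on $H$-free graphs when $H$ contains an induced claw.
\end{open}

The degrees of our polynomials come from Ramsey's theorem and are very large.

\begin{open}
Find algorithms with running times of small degree for $P_{10}$-free graphs and $2P_6$-free graphs.
\end{open}

\begin{thebibliography}{99}
\bibitem{AACHS24} T.~Abrishami, B.~Alecu, M.~Chudnovsky, S.~Hajebi and S.~Spirkl. Induced subgraphs and tree decompositions VII. Basic obstructions in $H$-free graphs. \emph{Journal of Combinatorial Theory, Series B} 164, 2024.
\bibitem{Ch84} V.~Chv\'atal. Recognizing decomposable graphs. \emph{Journal of Graph Theory} 8, 1984.
\bibitem{Ed65} J.~Edmonds. Maximum matching and a polyhedron with 0,1-vertices. \emph{Journal of Research of the National Bureau of Standards} 69B, 1965.
\bibitem{Fe23} C.~Feghali. A note on Matching-Cut in $P_t$-free graphs. \emph{Information Processing Letters} 179, 2023.
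\bibitem{FLPR25} C.~Feghali, F.~Lucke, D.~Paulusma and B.~Ries. Matching cuts in graphs of high girth and $H$-free graphs. \emph{Algorithmica} 87, 2025.
\bibitem{Gr70} R.~L.~Graham. On primitive graphs and optimal vertex assignments. \emph{Annals of the New York Academy of Sciences} 175, 1970.
\bibitem{Gy87} A.~Gy\'arf\'as. Problems from the world surrounding perfect graphs. \emph{Zastosowania Matematyki} 19, 1987.
\bibitem{LL19} H.-O.~Le and V.~B.~Le. A complexity dichotomy for matching cut in (bipartite) graphs of fixed diameter. \emph{Theoretical Computer Science} 770, 2019.
\bibitem{LL23} H.-O.~Le and V.~B.~Le. Complexity and algorithms for matching cut problems in graphs without long induced paths and cycles. arXiv:2307.05402.
\bibitem{LLPR24} V.~B.~Le, F.~Lucke, D.~Paulusma and B.~Ries. Maximizing matching cuts. arXiv:2312.12960.
\bibitem{LMO25} F.~Lucke, J.~Marchand and J.~Olbrich. Finding minimum matching cuts in $H$-free graphs. arXiv:2502.18942.
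\bibitem{LPR22} F.~Lucke, D.~Paulusma and B.~Ries. On the complexity of matching cut for graphs of bounded radius and $H$-free graphs. \emph{Theoretical Computer Science} 936, 2022.
\bibitem{LPR24} F.~Lucke, D.~Paulusma and B.~Ries. Dichotomies for Maximum Matching Cut: $H$-freeness, bounded diameter, bounded radius. arXiv:2304.01099.
\bibitem{Pl99} J.~Plesn\'ik. Constrained weighted matchings and edge coverings in graphs. \emph{Discrete Applied Mathematics} 92, 1999.
\end{thebibliography}

\end{document}
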